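\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Fact}{\mathrm{Fact}}
\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\FR}{\mathrm{FR}}
\newcommand{\Fixdim}{\mathrm{Fixdim}}
\newcommand{\CAT}{\mathrm{CAT}(0)}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[A short proof of a fixed-point theorem]{A short proof of a fixed-point theorem for automorphism groups of free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Zhang and Zhao proved a fixed-point theorem for the automorphism group of a free product acting on a complete $\CAT$ space of dimension $d$, assuming that each free factor occurs at least $2d+2$ times. We prove it by applying Helly's theorem to two explicit families of subgroups. The argument needs only $d+3$ copies of each factor.
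\end{abstract}

\maketitle

\section{Introduction}

One measure of the rigidity of a group is the smallest dimension in which it can act on a non-positively curved space without fixing a point. For trees this leads to Serre's property FA \cite{Serre}. Farb \cite{Farb} took up the question in higher dimensions, and showed how Helly's theorem produces a global fixed point from fixed points of small sets of generators. We measure dimension as Bridson does.

\begin{defn}[{\cite[Definition 2.1]{BridsonHelly}}]
We write $\dim(X)\le d$ if, for each $n\ge d$, any continuous map from a closed subset of $X$ to the sphere $\mathbb S^n$ has a continuous extension to $X$.
\end{defn}

Bridson \cite{BridsonHelly} showed that $\Aut(F_n)$ fixes a point in any isometric action on a complete $\CAT$ space of dimension less than $\lfloor 2n/3\rfloor$. Varghese \cite{Varghese} obtained the bound $\lfloor n/2\rfloor$ for $\Aut(W_n)$, where $W_n$ is the free product of $n$ groups of order two. Property FA for automorphism groups of other free products was studied by Leder \cite{Leder} and Andrew \cite{Andrew}.

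Consider a free product
\begin{equation}\label{eq:G}
G=\ast_{i=1}^m\ast_{j=1}^{\ell_i}G_{i,j}
\end{equation}
of nontrivial, freely indecomposable groups, none of them infinite cyclic, where $G_{i,j}\cong G_{i',j'}$ exactly when $i=i'$. We call the $G_{i,j}$ the \emph{factors}. For distinct factors $A$ and $B$, let $(A,B)\le\Aut(G)$ be the group of automorphisms that conjugate $A$ by an element of $B$ and are the identity on all other factors. Chen, Zhang and Zhao \cite{CZZ} impose two conditions on an action of $\Aut(G)$:
\begin{itemize}
\item \emph{Property (I)}: each subgroup $(A,B)$ fixes a point;
\item \emph{Property (II)}: each subgroup $\Aut(G_{i,j})$ fixes a point.
\end{itemize}
Their main result \cite[Theorem 1.3]{CZZ} is the case $\ell_i\ge 2d+2$ of the following theorem.

\begin{thm}\label{thm:main}
Let $G$ be as in Eq.~\eqref{eq:G}, and let $\Aut(G)$ act by isometries on a complete $\CAT$ space $X$ with $\dim(X)\le d$. Suppose that
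\begin{itemize}
\item $\ell_i\ge d+3$ for every $i$;
\item Properties (I) and (II) hold.
\end{itemize}
Then $\Aut(G)$ fixes a point of $X$.
\end{thm}

Indeed, $2d+2\ge d+3$ when $d\ge1$, while for $d=0$ the connected space $X$ is a single point and there is nothing to prove. For $d=1$ the bound is sharp, since $\Aut(W_3)$ does not have property FA \cite[Corollary B]{Varghese}. We do not know whether it is sharp for $d\ge2$.

The proof in \cite{CZZ} attaches a directed graph to each set of partial conjugations. It then treats the possible shapes of this graph in turn, using Bridson's nerve theorem and bootstrap lemmas. None of this is needed if one chooses the generators differently. Put isomorphic factors in a row, and take the transpositions of neighbors together with the partial conjugations of the \emph{first} factor by the \emph{last}. Leaving out a transposition cuts the row in two. The partial conjugations that can still be reached all conjugate a factor on the left by a factor on the right, so they generate a direct product with one term for each factor on the left. Thus Helly's theorem reduces the problem to the partial conjugations of a single factor. A second row of transpositions deals with those.

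Our two families of subgroups imitate the Coxeter generators of the affine Weyl groups of types $\tilde A$ and $\tilde C$. For Helly's theorem applied to Coxeter generators, see Farb \cite{Farb} and Barnhill \cite{Barnhill}. The argument closest to ours is that of Varghese \cite{Varghese}. She also generates $\Aut(W_n)$ by adjacent transpositions and one partial conjugation, but takes the latter between neighboring factors and then applies the bootstrap. The groups $U(A,R)$ below correspond to the rooted trees of \cite[Section 4]{CZZ}.

Let $\Fixdim(\Gamma)$ be the supremum of the integers $d$ such that every isometric action of $\Gamma$ on a complete $\CAT$ space of dimension at most $d$ has a fixed point. Theorem~\ref{thm:main} roughly doubles the bounds of \cite[Corollary 1.5]{CZZ} and \cite[Theorem A]{Varghese}.

\begin{cor}\label{cor:finite}
If the factors of $G$ are finite and each $\ell_i\ge n\ge 3$, then $\Fixdim(\Aut(G))\ge n-3$.
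\end{cor}

The method also allows infinite cyclic factors (Theorem~\ref{thm:free}). In particular it gives the following, which improves Bridson's bound for every $r\ge4$.

\begin{cor}\label{cor:Fr}
$\Fixdim(\Aut(F_r))\ge r-2$ for all $r\ge2$.
\end{cor}

Section~\ref{sec:prelim} fixes notation and states the standard facts that we use. Section~\ref{sec:key} proves the key lemma, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}. The rest of the paper is not needed for that theorem: Section~\ref{sec:app} contains applications, and Appendix~\ref{sec:free} treats free products with a free part.

\section{Preliminaries}\label{sec:prelim}

\subsection{Automorphisms of free products}
Identify each $G_{i,j}$ with $G_{i,1}$. Permuting isomorphic factors then gives a finite subgroup $\Perm(G)=\prod_i S_{\ell_i}$ of $\Aut(G)$. It normalizes the subgroup $\Fact(G)=\prod_{i,j}\Aut(G_{i,j})$. For distinct factors $A,B$ and $b\in B$, the partial conjugation $(A,b)$ sends $a\in A$ to $b^{-1}ab$ and is the identity on the other factors. The map $b\mapsto(A,b)$ is an isomorphism from $B$ onto $(A,B)$. Let $\FR(G)$ be the subgroup generated by all the $(A,B)$.

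\begin{thm}[Fouxe-Rabinovitch \cite{FR}; see also \cite{Gilbert} and {\cite[Section 2.2]{Andrew}}]\label{thm:FR}
The subgroups $\FR(G)$, $\Fact(G)$ and $\Perm(G)$ generate $\Aut(G)$. More precisely, $\Aut(G)=\FR(G)\rtimes(\Fact(G)\rtimes\Perm(G))$.
\end{thm}

For disjoint sets $L$ and $R$ of factors, put
\[
U(L,R)=\gen{(A,B)\mid A\in L,\ B\in R}.
\]
We omit the braces around one-element sets.

\begin{lem}\label{lem:U}
Let $L$ and $R$ be disjoint sets of factors.
\begin{enumerate}
\item The subgroups $U(A,R)$, for $A\in L$, commute pairwise and generate $U(L,R)$.
\item If $\phi\in\Fact(G)\Perm(G)$, then $\phi\, U(L,R)\,\phi^{-1}=U(\phi L,\phi R)$.
\end{enumerate}
\end{lem}

\begin{proof}
An element $\alpha\in U(A,R)$ maps $A$ into the subgroup generated by $A$ and the members of $R$, and it is the identity on every other factor. Let $\alpha'\in U(A',R)$, where $A'\in L\setminus A$. Then both $\alpha\alpha'$ and $\alpha'\alpha$ agree with $\alpha$ on $A$, with $\alpha'$ on $A'$, and with the identity on the remaining factors. This proves (1). Item (2) follows from $\phi(A,b)\phi^{-1}=(\phi(A),\phi(b))$.
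\end{proof}

\subsection{\texorpdfstring{$\CAT$}{CAT(0)} spaces and Helly's theorem}
Let a group act by isometries on a complete $\CAT$ space $X$. Call a subgroup \emph{elliptic} if it fixes a point of $X$. By the Bruhat--Tits theorem \cite[Corollary II.2.8]{BH}, a subgroup is elliptic if and only if one, equivalently each, of its orbits is bounded. In particular, finite subgroups are elliptic. The next lemma is standard \cite[Proposition 1.3]{BridsonHelly}.

\begin{lem}\label{lem:norm}
If $H$ and $K$ are elliptic and $K$ normalizes $H$, then $HK$ is elliptic. Hence finitely many pairwise commuting elliptic subgroups generate an elliptic subgroup.
\end{lem}

\begin{proof}
If $H$ fixes $x$, then the orbit $HKx=KHx=Kx$ is bounded.
\end{proof}

The dimension of $X$ enters the proof of Theorem~\ref{thm:main} only through Helly's theorem for the fixed-point sets, which are closed and convex.

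\begin{thm}[Helly's theorem; {\cite[Proposition 3.1]{BridsonHelly}}, cf.\ \cite{Farb}]\label{thm:helly}
Suppose $\dim(X)\le d$, and let $H_1,\dots,H_n$ be subgroups. If any $d+1$ or fewer of them generate an elliptic subgroup, then $\gen{H_1,\dots,H_n}$ is elliptic.
\end{thm}

In particular, when $n\ge d+2$ it suffices to check that deleting any one $H_i$ leaves a family that generates an elliptic subgroup.

\section{A key lemma}\label{sec:key}

In this section and the next we assume the hypotheses of Theorem~\ref{thm:main}.

\begin{lem}\label{lem:key}
The subgroup $U(L,R)$ is elliptic for all disjoint sets $L$ and $R$ of factors.
\end{lem}

\begin{proof}
We use induction on $q=|R|$. By Lemmas~\ref{lem:U}(1) and~\ref{lem:norm}, it is enough at each stage to show that $U(A,R)$ is elliptic for each single factor $A\notin R$. For $q\le1$ this is Property (I).

Let $q\ge2$ and $R=\{B_1,\dots,B_q\}$. Let $L=\{A_1,\dots,A_p\}$, with $A_1=A$, consist of all the factors outside $R$ that are isomorphic to $A$. At least $d+3$ factors are isomorphic to $A$, so $p+q\ge d+3$. Let $s_k\in\Perm(G)$ be the transposition of $A_k$ and $A_{k+1}$, and consider the $p+q-1\ge d+2$ subgroups
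\begin{equation}\label{eq:list}
(A_1,B_1),\ \dots,\ (A_1,B_{q-1}),\qquad \gen{s_1},\ \dots,\ \gen{s_{p-1}},\qquad (A_p,B_q).
\end{equation}
We check that after any one of them is deleted, the others generate an elliptic subgroup.

\smallskip
(1) \emph{Delete the subgroup that involves $B_j$.} The remaining partial conjugations lie in $U(L,R\setminus B_j)$, which is elliptic by induction. The transpositions generate a finite group, which normalizes $U(L,R\setminus B_j)$ by Lemma~\ref{lem:U}(2). Now apply Lemma~\ref{lem:norm}.

\smallskip
(2) \emph{Delete $\gen{s_k}$.} Put $L'=\{A_1,\dots,A_k\}$ and $L''=\{A_{k+1},\dots,A_p\}$. The partial conjugations in~\eqref{eq:list} lie in
\[
V=U(L',R\setminus B_q)\cdot U(L'',B_q).
\]
The two terms are elliptic by induction and commute by Lemma~\ref{lem:U}(1), so $V$ is an elliptic subgroup. The remaining transpositions generate a finite group that preserves $L'$ and $L''$, and hence normalizes $V$. Again apply Lemma~\ref{lem:norm}.

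\smallskip
By Theorem~\ref{thm:helly}, the whole family~\eqref{eq:list} generates an elliptic subgroup. This subgroup contains $(A_1,B_q)$, which is the conjugate of $(A_p,B_q)$ by a product of the $s_k$. Therefore it contains $U(A,R)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

For $1\le k<\ell_i$, let $\tau_{i,k}\in\Perm(G)$ be the transposition of $G_{i,k}$ and $G_{i,k+1}$. Put
\[
E=\gen{(G_{i,1},G_{i',\ell_{i'}})\mid 1\le i,i'\le m}.
\]
We apply Helly's theorem to the family that consists of $E$ and all the $\gen{\tau_{i,k}}$.

Choose at most $d+1$ members of the family. If $E$ is not among them, they generate a finite group. Otherwise at most $d$ transpositions have been chosen. Since $\ell_i-1>d$, for each $i$ some $\tau_{i,k_i}$ has not been chosen. Put
\[
L=\{G_{i,j}\mid j\le k_i\},\qquad R=\{G_{i,j}\mid j>k_i\}.
\]
Then $E\le U(L,R)$, and $U(L,R)$ is elliptic by Lemma~\ref{lem:key}. The chosen transpositions generate a finite group that preserves $L$ and $R$, and hence normalizes $U(L,R)$. By Lemma~\ref{lem:norm}, the chosen members generate an elliptic subgroup.

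By Theorem~\ref{thm:helly}, the whole family generates an elliptic subgroup, namely $\gen{E,\Perm(G)}$. Any ordered pair of distinct factors can be moved by $\Perm(G)$ to a pair $G_{i,1},G_{i',\ell_{i'}}$. So this subgroup contains every $(A,B)$, and $\FR(G)$ is elliptic.

Finally, Property (II) and Lemma~\ref{lem:norm} show that $\Fact(G)$ is elliptic, and then that $\Fact(G)\Perm(G)$ is elliptic. The latter group normalizes $\FR(G)$, and together they generate $\Aut(G)$ by Theorem~\ref{thm:FR}. So $\Aut(G)$ is elliptic by Lemma~\ref{lem:norm}. \qed

\section{Fixed-point dimensions and applications}\label{sec:app}

Since $(A,B)\cong B$, Theorem~\ref{thm:main} has the following immediate consequence. Corollary~\ref{cor:finite} is the case of finite factors.

\begin{cor}
Suppose that $\ell_i\ge d+3$, $\Fixdim(G_{i,1})\ge d$ and $\Fixdim(\Aut(G_{i,1}))\ge d$ for every $i$. Then $\Fixdim(\Aut(G))\ge d$.
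\end{cor}

Chen, Zhang and Zhao also give algebraic conditions that force Properties (I) and (II). A finitely generated group $B$ has their \emph{Property (III)} if there are $\phi\in\Aut(B)$ and a finite generating set $S$ such that each $b\in S$ satisfies $\phi(b)\phi^2(b)\cdots\phi^{n_b}(b)=1$ for some $n_b\ge1$. For completeness we include the deduction of their second theorem. The argument is theirs \cite[Proposition 3.1 and Lemma 6.3]{CZZ}.

\begin{cor}[{\cite[Theorem 1.6]{CZZ}}]\label{cor:III}
Suppose that each $\ell_i\ge2d+2$, that each factor has Property (III), and that $\Aut(G)$ is finitely generated with $H^1(\Aut(G),\Z)=0$. Then $\Fixdim(\Aut(G))\ge d$.
\end{cor}

\begin{proof}
Fix an action in dimension at most $d$. We use the following result of Bridson \cite[Corollary 4.6]{BridsonHelly}: a subgroup that is generated by finitely many elements of finite order, and has $d+1$ pairwise commuting conjugates, is elliptic. Suppose that a subgroup preserves $A\ast B$, for two factors $A$ and $B$, and is the identity on the other factors. Then it has such conjugates, because $\Perm(G)$ moves $\{A,B\}$ to $d+1$ disjoint pairs.

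For Property (I), take $\phi$ and $S$ for the factor $B$. Applying $\phi^{-1}$ to the relation for $b\in S$ and comparing the two relations gives $\phi^{n_b}(b)=b$. So if $M$ is a common multiple of the $n_b$, then $\phi^M=1$ and
\[
\bigl(\phi\,(A,b)\bigr)^M=\bigl(A,\phi(b)\cdots\phi^M(b)\bigr)\phi^M=1\qquad(b\in S).
\]
Thus $\gen{(A,B),\phi}$ is generated by finitely many elements of finite order, and it is elliptic.

For Property (II), let $P=\Aut(G_{i,1})$. By Theorem~\ref{thm:FR}, $\Aut(G)$ maps onto $P\wr S_{\ell_i}$, and hence onto the abelianization $P_{\rm ab}$. So $P$ is finitely generated and $P_{\rm ab}$ is finite. Let $N$ be the normal closure of $\tau_{i,1}$ in $W=\gen{P,\tau_{i,1}}\cong P\wr S_2$. Since $W/N\cong P_{\rm ab}$ is finite, $N$ is finitely generated, and so it is generated by finitely many conjugates of $\tau_{i,1}$. Hence $N$ is elliptic. Then $W$ has a finite orbit, so $P$ is elliptic. Theorem~\ref{thm:main} now applies.
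\end{proof}

\appendix
\section{Free products with a free part}\label{sec:free}

Let $G$ be as in Eq.~\eqref{eq:G}, possibly trivial, and let $F_r$ have basis $a_1,\dots,a_r$. We count the groups $\gen{a_k}$ as one more class of isomorphic factors of $G\ast F_r$. Thus $\Perm$ now permutes the $a_k$ as well, and $\Fact$ contains the inversions $\epsilon_k\colon a_k\mapsto a_k^{-1}$.

If $A$ is not infinite cyclic, $(A,B)$ is defined as before. If $A=\gen{a}$ with $a=a_k$, and $b$ lies in another factor $B$, define the transvections $\rho(a,b)\colon a\mapsto ab$ and $\lambda(a,b)\colon a\mapsto ba$, both being the identity on the other factors. In this case we put
\[
(A,B)=\rho(a,B)\times\lambda(a,B).
\]
The two terms are interchanged by conjugation by $\epsilon_k$. Define $U(L,R)$ and $\FR$ from the subgroups $(A,B)$ as before. Lemma~\ref{lem:U} remains true, by the same direct check, and $\FR$, $\Fact$ and $\Perm$ still generate $\Aut(G\ast F_r)$ \cite{FR,Gilbert}.

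\begin{thm}\label{thm:free}
Let $\Aut(G\ast F_r)$ act by isometries on a complete $\CAT$ space $X$ with $\dim(X)\le d$. Suppose that
\begin{itemize}
\item $r\ge d+2$, and $\ell_i\ge d+3$ for every $i$;
\item each $\Aut(G_{i,j})$ is elliptic;
\item $(A,B)$ is elliptic whenever $A$ and $B$ are not both infinite cyclic.
\end{itemize}
Then $\Aut(G\ast F_r)$ fixes a point of $X$.
\end{thm}

Corollary~\ref{cor:Fr} is the case in which $G$ is trivial. We first treat the pairs $(A,B)$ that the last hypothesis leaves out. The next lemma uses the familiar action of $S_r$ on a graph with two vertices joined by $r$ edges, here with a loop added at one vertex. For the case of trees, compare \cite{BridsonTrees}.

\begin{lem}\label{lem:nielsen}
If $r\ge d+2$, then $(\gen{a_k},\gen{a_l})$ is elliptic for all $k\neq l$.
\end{lem}

\begin{proof}
Let $\Z\wr S_r=\gen{x_1,\dots,x_r}\rtimes S_r$ act on the free group with basis $e_1,\dots,e_r,t$ as follows. The group $S_r$ permutes the $e_i$ and fixes $t$, while $x_i$ sends $e_i$ to $e_it$ and fixes the other basis elements. The subgroup generated by all the elements $e_it^ne_j^{-1}$ is invariant. It is generated by
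\[
a_i=e_ie_r^{-1}\quad(i<r),\qquad a_r=e_rte_r^{-1},
\]
and these elements together with $e_r$ form a basis. So we may identify this subgroup with $F_r$. We obtain a homomorphism $\Z\wr S_r\to\Aut(F_r)$ that sends $x_1$ to $\rho(a_1,a_r)$ and $x_1\cdots x_r$ to the identity. In particular, $\Z\wr S_r$ acts on $X$.

Consider the $r\ge d+2$ involutions $\sigma_k=(k\ \,k{+}1)$, for $1\le k<r$, and $\sigma_0=x_1(1\ r)x_1^{-1}$. If $\sigma_0$ is deleted, the others lie in $S_r$. If $\sigma_k$ is deleted, with $k\ge1$, the others lie in the conjugate of $S_r$ by $x_1\cdots x_k$. By Theorem~\ref{thm:helly}, the $r$ involutions generate an elliptic group. This group contains $S_r$ and $\sigma_0(1\ r)=x_1x_r^{-1}$. Hence it contains every $x_1x_j^{-1}$, and also their product $x_1^r(x_1\cdots x_r)^{-1}$, which acts as $\rho(a_1,a_r)^r$. So $\gen{\rho(a_1,a_r)}$ has a finite orbit and is elliptic. The subgroup $(\gen{a_k},\gen{a_l})$ is the product of two commuting conjugates of it.
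\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
By Lemma~\ref{lem:nielsen}, every $(A,B)$ is elliptic. We claim that Lemma~\ref{lem:key} still holds. Its inductive step is unchanged unless $A$ is infinite cyclic. In that case, number the basis so that $A=\gen{a_1}$ and $L=\{\gen{a_1},\dots,\gen{a_p}\}$ is the set of infinite cyclic factors outside $R=\{B_1,\dots,B_q\}$. Replace~\eqref{eq:list} by the $p+q\ge r\ge d+2$ subgroups
\[
\rho(a_1,B_1),\ \dots,\ \rho(a_1,B_{q-1}),\ \lambda(a_1,B_q),\qquad \gen{s_1},\ \dots,\ \gen{s_{p-1}},\qquad \gen{\epsilon_p}.
\]

If the subgroup involving $B_j$ is deleted, the remaining transvections lie in $U(L,R\setminus B_j)$. This group is elliptic by induction, and it is normalized by the finite group $\gen{s_1,\dots,s_{p-1},\epsilon_p}$.

Now suppose that $\gen{s_k}$ is deleted, or that $\gen{\epsilon_p}$ is deleted and $k=p$. The remaining involutions generate a finite group that preserves the set $\{a_1,\dots,a_k\}$ and is the identity on the members of $R$. It therefore normalizes both
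\[
\gen{\rho(a_i,B_j)\mid i\le k,\ j<q}\le U(L,R\setminus B_q)
\quad\text{and}\quad
\gen{\lambda(a_i,B_q)\mid i\le k}\le U(L,B_q).
\]
These two groups are elliptic by induction. They commute with each other, and between them they contain all the transvections in the family.

By Lemma~\ref{lem:norm} and Theorem~\ref{thm:helly}, the whole family generates an elliptic subgroup. This subgroup contains $\epsilon_1$, and hence it contains $U(A,R)$. The claim follows.

Apart from Lemma~\ref{lem:key}, the argument of Section~\ref{sec:proof} needs only $d+2$ factors in each class. Since $\Aut(\Z)$ is finite, that argument applies unchanged.
\end{proof}

\begin{remark}
Theorem~\ref{thm:free} contains the case $r\ge1$ of \cite[Theorem A.1]{CZZ}. There $G$ satisfies the hypotheses of Corollary~\ref{cor:III}, and the bound on $r$ implies $r\ge d+2$. The proof of that corollary shows that the subgroups $\Aut(G_{i,j})$ and $(G_{i,j},G_{i',j'})$ are elliptic. Its argument for Property (I) also applies to $(G_{i,j},\gen{a_k})$ and to $\rho(a_k,G_{i,j})$, because $\Z$ has Property (III) and $r\ge d+1$. The group $\lambda(a_k,G_{i,j})$ is conjugate to $\rho(a_k,G_{i,j})$ and commutes with it, so $(\gen{a_k},G_{i,j})$ is elliptic too.
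\end{remark}

\end{document}
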